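# A universal power law for optimized periodic control of chaos

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine, up to constant factors, the least power with which an open-loop signal of $N$ Fourier modes can stabilize a periodic orbit in the $2^n$-band chaos that follows a period-doubling cascade. This power is of exact order $\delta^{-2n}N^{-\beta}$. Here $\delta$ is Feigenbaum's constant, and the universal exponent $\beta=\log_2(2\kappa^2/\delta^2)\approx2.007$ involves the noise eigenvalue $\kappa$. The proof covers analytic maps of any dimension in the Feigenbaum class, including the quadratic map and strongly dissipative Hénon maps. Optimized signals beat every harmonic signal by a factor that grows exponentially with $n$. One waveform suffices for switching between different orbits, and the guaranteed noise tolerance does not decrease with $N$.

## 1 Introduction

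Chaotic motion can be made periodic by feedback [1] or by a signal that is fixed in advance [2,3]. The second method needs no measurement, but it raises a design question: which waveform does the job with the least power?

Mettin and Kurz [4] treated this question numerically. They minimized the power of a zero-mean Fourier sum, subject to the response having a period of at most eight control periods. For two oscillators, five modes needed between 10 and 300 times less power than one. They also switched between periodic states, and they suspected that saving power costs robustness. Later work optimized periodic inputs for maps [5] and related the effect of a waveform to its impulse [6]. To our knowledge, no law for the optimal power as a function of the number of modes has been established.

The closest theoretical work concerns perturbations of the period-doubling cascade. Arneodo [7] and Kuznetsov and Pikovsky [8,9] studied how the response to a harmonic force scales. The response to noise is governed by an eigenvalue $\kappa\approx6.619$ [10,11], for which there is a rigorous theory [12,13]. These works prescribe the perturbation and do not optimize it under a bandwidth constraint.

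In this article we prove matching upper and lower bounds for the optimization problem of [4] near the end of a cascade. We renormalize the whole time-dependent sequence of maps. A slowly varying force is amplified by $\delta$ at each doubling, whereas an optimally shaped force is amplified by $\kappa$. The number of modes decides where one regime gives way to the other, and this fixes the exponent.

The result concerns maps, including stroboscopic maps of driven flows. An autonomous flow has an additional free phase, which we do not treat. In particular, we do not claim better numerical values for the two examples of [4].

## 2 Optimization problem

We use the following published facts [14–17].

- **(F1)** There is an even real-analytic function $g$ with $g(0)=1$, $g''<0$ on $[-1,1]$ and $g(x)=\alpha g(g(x/\alpha))$, where $\alpha=1/g(1)=-2.5029\ldots$
- **(F2)** On even functions analytic in a thin neighbourhood of $[-1,1]$, the derivative at $g$ of $f\mapsto\alpha f(f(x/\alpha))$ is compact. It has the simple eigenvalue $\delta=4.6692\ldots$ and the simple eigenvalue $1$, due to rescaling. The rest of its spectrum lies inside the unit circle.
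- **(F3)** The unstable curve of $g$ crosses every real hybrid class, except that of $x^2+1/4$, transversally. The quadratic family crosses the stable manifold transversally.

Put $A=|\alpha|$. Differentiating the equation for $g$ twice at $0$ and once at $1$ gives $g'(1)=\alpha=g'(1/\alpha)\,g'(g(1/\alpha))$. By concavity,

$$g(1/A)>1/A,\qquad 1<|g'(1/A)|<\sqrt A. \tag{1}$$

Consider $\Phi_0(x)=x/\alpha$, $\Phi_1(x)=g(x/\alpha)$ and the positive solution $z(x)$ of $g(z)=x/\alpha$. By (1), all three are contractions of $[-1,1]$. They therefore contract a thin convex complex neighbourhood $D$ of this interval into a compact part of $D$.

Let $V$ be a ball about $0$ in $\mathbb C^{d-1}$. Let $\mathcal B$ be the space of bounded analytic maps $F=(p,q):D\times V\to\mathbb C\times\mathbb C^{d-1}$, with the supremum norm. Put $F_*=(g,0)$. Real maps near $F_*$ have a trapping region in which $x\in I=[-\rho,\rho]\subset D$, with $\rho$ slightly larger than $1$. All orbits below lie in this region.

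**Renormalization.** For an orbit of $(x_{t+1},y_{t+1})=F_t(x_t,y_t)$, we take $(\alpha x_{2t},y_{2t-1})$ as the new state. This is a time-dependent version of the coordinate change in [18]; see also [19]. Given three maps near $F_*$ and a point $(X,Y)$, solve $p_-(z,Y)=X/\alpha$ for $z$ near $z(X)$, and set

$$(x',y')=F_0\big(X/\alpha,\,q_-(z,Y)\big),\qquad \mathcal R(F_-,F_0,F_+)(X,Y)=\big(\alpha p_+(x',y'),\,y'\big).$$

The operator $\mathcal R$ is analytic near $(F_*,F_*,F_*)$. The maps of level $k$ are defined by

$$F^{(0)}_t=F_t,\qquad F^{(k+1)}_t=\mathcal R\big(F^{(k)}_{2t-1},F^{(k)}_{2t},F^{(k)}_{2t+1}\big).$$

We write $RF=\mathcal R(F,F,F)$.

The derivative of $\mathcal R$ at the fixed point is $(h_-,h_0,h_+)\mapsto L_0h_0+L_1h_+$. On the first component,

$$L_wf=W_w(x)\,f(\Phi_w(x),0),\qquad W_0=\alpha g'(g(x/\alpha)),\qquad W_1=\alpha. \tag{2}$$

On the second component, $L_0f=f(x/\alpha,0)$ and $L_1f=0$.

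Compared with (F2), the operator $L=L_0+L_1$ gains the nonzero eigenvalues $\alpha,\alpha^{-1},\alpha^{-3},\dots$ from odd functions and $1,\alpha^{-1},\alpha^{-2},\dots$ from the second component. So $\delta$ remains simple and dominant, and $\delta^{-k}L^kf\to\ell(f)e$. Here $e$ is a function of $x$ alone and $\ell(e)=1$.

The local unstable curve consists of one-dimensional maps $G_\tau=F_*+\tau e+O(\tau^2)$ with $RG_\tau=G_{\delta\tau}$.

**The controlled system.** Let

$$F_t=\mathcal F\big(\mu,u(t+\cdot)\big),$$

where $\mathcal F$ is a real-analytic map from a neighbourhood of $0$ in $\mathbb R\times C[-1,1]$ to $\mathcal B$. The parameter is $\mu$, and $u$ is the control signal. We assume that the cascade is of Feigenbaum type and accumulates at $\mu=0$:

- **(H1)** The maps $\bar F_k=R^k\mathcal F(0,0)$ satisfy $\|\bar F_k-F_*\|\le\varepsilon_0\theta^k$, with $\theta<1$ and $\varepsilon_0$ small.
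- **(H2)** The derivatives $e'_k$ and $e_k$ of $R^k\mathcal F$ with respect to $\mu$ and to a constant force are not $o(\delta^k)$.

Smallness of $\varepsilon_0$ is arranged by passing to a return map. We shall see that $\delta^{-k}e'_k$ and $\delta^{-k}e_k$ converge to multiples of $e$. We scale $\mu$ and $u$ so that both limits equal $e$.

Fix $\tau_*$ such that all periodic orbits of $G_{\tau_*\delta^{-i}}$ are repelling for large $i$. By (F3), the band-merging values are examples. Take parameters $\mu_n$ with $\delta^n\mu_n\to\tau_*$, and put $T=2^n$. In the band-merging case, $T$ is the number of bands up to a fixed factor.

Fix an integer $M\ge1$. A signal is called *successful* if it has an integer period $Q\le MT$ and the system at $\mu_n$ has a linearly stable orbit of period $Q$. The choice $M=8$ corresponds to [4]. Some bound on the period is needed, because periodic windows are dense in the quadratic family [20].

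Let $P_N$ be the infimum of the power $P=\frac12\sum(a_k^2+b_k^2)$ over successful signals

$$u(t)=\sum_{k=1}^N a_k\cos\frac{2\pi kt}{T}+b_k\sin\frac{2\pi kt}{T}. \tag{3}$$

Finally, let $\kappa^2$ be the spectral radius of $f\mapsto W_0^2\,f\circ\Phi_0+W_1^2\,f\circ\Phi_1$ on $C[-1,1]$. This is the eigenvalue problem of [10,11]. Put

$$\beta=\log_2(2\kappa^2/\delta^2),\qquad \lambda=A^2+A=8.767\ldots$$

**Theorem.** *Assume (H1) and (H2), and fix $K\ge1$. There are constants $c,C,N_0>0$ such that the following holds for all large $n$.*

*(a) $P_N\ge c\,\delta^{-2n}N^{-\beta}$ for $1\le N\le KT$.*

*(b) $P_N\le C\,\delta^{-2n}N^{-\beta}$ for $N_0\le N\le KT$. This is achieved with an orbit of period $T$.*

*(c) Every successful signal has $\sup|u|\ge c\lambda^{-n}$. Hence every successful harmonic signal, whatever its frequency, needs at least $c\,(2\kappa^2/\lambda^2)^n$ times the power $P_T$.*

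Lemma 1 below gives $A^2\le\kappa\le(A^4+A^2)^{1/2}$. Without any numerical value of $\kappa$, we therefore have $1.84<\beta<2.07$ and $2\kappa^2/\lambda^2>1.02$. The known value $\kappa\approx6.619$ gives $\beta\approx2.007$ and $2\kappa^2/\lambda^2\approx1.14$.

## 3 Optimization by renormalization

Constants $c,C$ may change from line to line and never depend on $n$ or $N$. We shall use

$$A<\delta<\kappa<\lambda<2\delta<\delta^2.$$

### 3.1 Sensitivity to a single kick

For a binary word $w=(w_1,\dots,w_m)$, put $L_w=L_{w_m}\cdots L_{w_1}$. On functions of $x$ we have $L_wf=W_w\,f\circ\Phi_w$, with $W_w=L_w1$ and $\Phi_w=\Phi_{w_1}\circ\dots\circ\Phi_{w_m}$.

Let $w(t)$ be the word of binary digits of $t$, lowest digit first. Then $L_{w(t)}$ gives the effect at level $m$ of a kick at time $t<2^m$.

**Lemma 1.** *We have $A^2\le\kappa\le(A^4+A^2)^{1/2}$ and*

$$\sum_{|w|=m}\|L_w\|\le C\lambda^m,\qquad \sum_{|w|=m}\|L_w\|^2\le C\kappa^{2m}.$$

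*For every bounded analytic function $f\not\equiv0$ on $D$ there is $c>0$ such that, for large $m$,*

$$\sum_{|w|=m}|\ell(L_wf)|^2\ge c\,\kappa^{2m}. \tag{4}$$

*Proof.* The maps $\Phi_0,\Phi_1$ are contractions, and $\log|W_0|$ is Lipschitz on $D$. Hence $\sup_D|W_w|\le C\inf_D|W_w|$ uniformly in $w$, and $\|L_w\|\le C|W_w(0)|$.

It follows that $Z_m=\sum_{|w|=m}W_w(0)^2$ satisfies $cZ_mZ_l\le Z_{m+l}\le CZ_mZ_l$. Sub- and supermultiplicativity give $c\kappa^{2m}\le Z_m\le C\kappa^{2m}$.

On $[-1,1]$ we have $|W_0|\le A^2$ and $|W_1|=A$. Also $W_0(0)=A^2$ and $\Phi_0(0)=0$. These facts give the bounds on $\kappa$ and the first sum.

To prove (4), choose $j$ with $f(\alpha^{-j})\ne0$. For the word $v'=(0^j,1,0^l)$, the set $\Phi_{v'}(D)$ shrinks to $\alpha^{-j}$ as $l\to\infty$. So we can fix $l$ such that $f_1=L_{v'}f$ is bounded away from zero. All the functions $\phi=L_wf_1$ then satisfy

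$$c|W_w(0)|\le\|\phi\|\le C_1\inf_D|\phi|,$$

with $C_1$ independent of $w$.

For any nonempty word $v$ and any bounded analytic $\phi$, Cauchy's estimate gives

$$\big|\ell(L_v\phi)-\phi(\Phi_v(0))\,\ell(W_v)\big|\le C\|W_v\|\,\|\Phi_v'\|\,\|\phi\|. \tag{5}$$

By (1) and (2), on $[-1,1]$,

$$\sup|W_0|\sup|\Phi_0'|+\sup|W_1|\sup|\Phi_1'|\le A+\sqrt A<4.1.$$

For thin $D$ we thus have $\sum_{|v|=l}\|W_v\|\|\Phi_v'\|\le4.2^{\,l}$.

Suppose that $|\ell(W_v)|\le\Gamma\|W_v\|\|\Phi_v'\|$ for some $\Gamma$ and all $v$. Summing (5) with $\phi=e$ gives $\delta^l\le C(\Gamma+1)\,4.2^{\,l}$, which fails for large $l$. So for each $\Gamma$, some word $v$ violates the supposed bound.

Take $\Gamma$ large compared with $C_1$, and fix such a $v$. Then (5) gives $|\ell(L_vL_wf_1)|\ge c|W_w(0)|$ for all $w$. Squaring and summing over $w$ proves (4). ∎

### 3.2 Response to a signal

Let $h^{(k)}_t$ be the derivative of $F^{(k)}_t$ at $(\mu,u)=(0,0)$ in the direction $u$. It depends only on the values of $u$ in $[2^k(t-1),2^k(t+1)]$.

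We have $h^{(k+1)}=\mathcal L_kh^{(k)}$. By (H1), $\mathcal L_k$ differs by a three-term operator of norm $O(\theta^k)$ from

$$(\mathcal Lh)_t=L_0h_{2t}+L_1h_{2t+1}.$$

By (F2), Lemma 1 and the Cauchy–Schwarz inequality, the norm of $\mathcal L^m$ is at most

- $C\delta^m$ on constant sequences,
- $C\lambda^m$ in the supremum norm,
- $C\kappa^m$ in the $\ell^2$ norm over one period, when the period is a multiple of $2^m$.

Since $\sum\theta^k<\infty$, the discrete Gronwall inequality gives the same three bounds for $\mathcal L_{r+m-1}\cdots\mathcal L_r$. It also shows that this product differs from $\mathcal L^m$ by $O(\theta^r)$ times the respective bound. In particular, $\delta^{-k}e_k$ and $\delta^{-k}e'_k$ converge to multiples of $e$, as announced.

A slow signal acts like a constant one:

$$\|h^{(k)}_t-u(2^kt)\,e_k\|\le C(2\delta)^k\sup_{|s-2^kt|\le2^k}|u'(s)|. \tag{6}$$

To see this, first take the supremum over all $s$. The error is $O(\sup|u'|)$ at level $0$. Level $i$ adds a new error $O(2^i\delta^i\sup|u'|)$, which afterwards grows at a rate of at most $\lambda<2\delta$. Summing over $i$ gives the bound. The supremum can then be restricted to the window on which $h_t^{(k)}$ depends.

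We measure the strength of a signal by

$$|u|_n=\delta^n\sup|u|+\max_{k\le n}\ \delta^{n-k}\sup_t\|h^{(k)}_t\|.$$

**Lemma 2.** *Every bounded signal satisfies $|u|_n\le C\lambda^n\sup|u|$. If $u$ has period $2^n$, $n=r+m$ and $U(s)=u(2^rs)$, then*

$$|u|_n\le C\delta^r\kappa^m\|U\|_{H^2(0,2^m)}. \tag{7}$$

*For signals (3) with $N\le KT$,*

$$|u|_n\le C\delta^nN^{\beta/2}\sqrt P. \tag{8}$$

*Proof.* The first claim follows from the supremum bound and $\delta<\lambda$.

For $k\le r$, Eq. (6) and Sobolev's inequality give $\|h^{(k)}_t\|\le C\delta^k\|U\|_{H^2}$. At level $r$ they give the local bound

$$\|h^{(r)}_t\|\le C\delta^r\|U\|_{H^2(t-1,t+1)}.$$

So the $\ell^2$ norm of $h^{(r)}$ is at most $C\delta^r\|U\|_{H^2}$. For $k\ge r$, the $\ell^2$ bound yields $\|h^{(k)}_t\|\le C\kappa^{k-r}\delta^r\|U\|_{H^2}$. Since $\delta<\kappa$, Eq. (7) follows.

For (8), take $m=\min(n,\lfloor\log_2N\rfloor)$. The frequencies of $U$ are then bounded, so $\|U\|_{H^2}^2\le C2^mP$. Finally,

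$$\delta^r\kappa^m2^{m/2}=\delta^n2^{m\beta/2}. \qquad ∎$$

### 3.3 Nonlinear terms

**Lemma 3.** *There is $\eta_0>0$ with the following property. If $\eta=\delta^n|\mu|+|u|_n\le\eta_0$, where $\mu$ and $u$ may be complex, then the maps of all levels $k\le n$ are defined, and*

$$\|F^{(k)}_t-\bar F_k-\mu e'_k-h^{(k)}_t\|\le C\eta^2\delta^{2(k-n)}.$$

*Proof.* At level $0$ this is Taylor's formula for $\mathcal F$. The linear terms at level $i$ are $O(\eta\delta^{i-n})$. As long as the remainder is at most $\eta\delta^{i-n}$, Taylor's formula for $\mathcal R$ adds an error $O(\eta^2\delta^{2(i-n)})$ at that level. The remainder at level $k$ is thus at most

$$C\eta^2\sum_{i\le k}\lambda^{k-i}\delta^{2(i-n)}\le C\eta^2\delta^{2(k-n)},$$

because $\lambda<\delta^2$. For small $\eta_0$ this closes the induction. ∎

The same proof applies to a time-independent perturbation of $F_*$. The analytic maps $\Psi_k(f)=R^k(F_*+\delta^{-k}f)$ are therefore uniformly bounded on a small ball, and uniformly Lipschitz on a smaller one. Moreover,

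$$\Psi_{k+l}(f)=\Psi_l\big(\delta^{-k}L^kf+O(\delta^{-l})\big).$$

Since $\delta^{-k}L^kf\to\ell(f)e$, the sequence $\Psi_k(f)$ is Cauchy and its limit depends only on $\ell(f)$. The limit satisfies the equations defining $G$. Thus, uniformly for small $f$,

$$\Psi_k(f)\to G_{\ell(f)}. \tag{9}$$

Together with Lemma 3, this gives $R^{n-i}\mathcal F(\mu_n,0)\to G_{\tau_*\delta^{-i}}$ for each large fixed $i$.

### 3.4 Weak signals fail

Fix a large $i$ and put $G=G_{\tau_*\delta^{-i}}$. Suppose that all integer time shifts of $u$ satisfy $|u|_n\le\eta$, with $\eta$ small.

By Lemma 3, all maps up to level $n-i$ are close to $F_*$. Apply the Schwarz lemma to the complex multiples $\zeta u$. It shows that the maps of level $n-i$ lie within $C\eta$ of the unforced one, and hence within $C\eta+o(1)$ of $G$.

Consider an orbit of period $Q\le MT$, and put $J=[-\rho/A,\rho/A]$. There are two cases.

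*The coordinate $x_t$ never enters $J$.* By (1) and concavity, $|g'|\ge|g'(1/A)|>1$ on $I\setminus J$. The cone $|dy|\le|dx|$ is then invariant and expanded along the orbit. So the orbit is unstable.

*The coordinate $x_t$ enters $J$.* The set $g(J)$ is disjoint from $J$, and $g^2(J)=g(I)/\alpha$ lies in the interior of $J$. So the orbit visits $J$ at every second step, and $Q$ is even. After a time shift, it gives an orbit of the next level with period $Q/2$. Its multipliers are unchanged, since $(x,y)\mapsto(\alpha p(x,y),y)$ is a local diffeomorphism near $g(J)$.

We repeat this alternative at each level. Either the orbit is unstable, or it gives an orbit of period at most $M2^i$ for maps close to $G$.

In the latter case it is again unstable, provided that $\eta$ is small and $n$ is large. Otherwise, compactness would produce a periodic orbit of $G$ that is not repelling.

A successful signal therefore has $|u|_n>\eta$ for some shift. The bounds of Lemma 2 are invariant under shifts. This proves (a) and the amplitude bound in (c).

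### 3.5 Construction of efficient signals

**Lemma 4.** *There are $N_1$ and $C$ such that, for $N_1\le N\le2^n$, some signal (3) has $\ell(h^{(n)})=1$ and $P\le C\delta^{-2n}N^{-\beta}$.*

*Proof.* We first find a smooth bump with a nonzero effect. For a function $\psi$ on $[0,1]$, put

$$E_l(\psi)=\delta^{-l}\sum_{0\le t<2^l}\psi(t/2^l)\,L_{w(t)}e.$$

Sums of this kind are familiar from two-scale difference equations [21]. Using $L_0e+L_1e=\delta e$, we obtain

$$E_{l+1}(\psi)-E_l(\psi)=\delta^{-l-1}\sum_{t<2^l}\Big[\psi\Big(\frac{2t+1}{2^{l+1}}\Big)-\psi\Big(\frac t{2^l}\Big)\Big]L_{w(t)}L_1e.$$

Since $\lambda<2^{0.95}\delta$, the $E_l$ converge to a bounded linear map $E$ on the Hölder space $C^{0.95}$. It satisfies $E(1)=e$ and

$$\delta E(\psi)=L_0E\big(\psi(\tfrac{\cdot}{2})\big)+L_1E\big(\psi(\tfrac{1+\cdot}{2})\big). \tag{10}$$

Suppose that $E$ vanishes on $C_c^\infty(0,1)$. A Lipschitz function that vanishes at both ends is a $C^{0.95}$ limit of such functions. So for Lipschitz $\psi$,

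$$E(\psi)=\psi(0)f_0+\psi(1)f_1,\qquad f_0+f_1=e.$$

Compare the coefficients of $\psi(1)$ and $\psi(1/2)$ in (10). This gives $L_1f_1=\delta f_1$ and $L_0f_1+L_1f_0=0$. Since $\|L_1\|\le A<\delta$, we get $f_1=0$. Then $L_1f_0=0$, so $f_0=0$ by analyticity. This contradicts $e\ne0$.

We can therefore fix a real $\psi\in C_c^\infty(0,1)$ with $f=E(\psi)\not\equiv0$.

Next we compute the response to the single bump $u(s)=\psi(s/2^r)$. At level $r$ it vanishes except at $t=0,1$. For fixed $l$ and $r\to\infty$, Eq. (6) gives

$$h^{(r-l)}_t=\delta^{r-l}\big[\psi(t/2^l)\,e+O(2^{-l})+o(1)\big].$$

Propagate this through $l$ further levels. The resulting error in $\delta^{-r}h^{(r)}$ is $O((\lambda/2\delta)^l)+o(1)$. Letting first $r$ and then $l$ tend to infinity, we find

$$\delta^{-r}h^{(r)}_0\to f,\qquad \delta^{-r}h^{(r)}_1\to0. \tag{11}$$

Now let $n=r+m$. Take the $2^m$-periodic function given on one period by

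$$U(s)=\sum_{t<2^m}\gamma_t\,\psi(s-t),\qquad \gamma_t\propto\ell(L_{w(t)}f),\qquad\sum\gamma_t^2=1,$$

and put $u(s)=U(s/2^r)$.

By (11), the sequence $\delta^{-r}h^{(r)}$ differs from $(\gamma_tf)_t$ by $o(1)$ in $\ell^2$ as $r\to\infty$, uniformly in $m$. The $\ell^2$ propagation bound and (4) then give

$$\ell(h^{(n)})=\delta^r\Big[\Big(\sum_{|w|=m}|\ell(L_wf)|^2\Big)^{1/2}+o(1)\,\kappa^m\Big]\ge c\,\delta^r\kappa^m \tag{12}$$

for $r\ge r_0$ and $m\ge m_0$. The power of $u$ is at most $C2^{-m}$.

It remains to bring $u$ into the form (3). We have $\|U\|_{H^3}\le C$. So deleting the harmonics above $\Lambda2^m$ changes $U$ by at most $C/\Lambda$ in $H^2$. By (7), this changes (12) by at most $C\delta^r\kappa^m/\Lambda$.

The mean of $u$ is $O(2^{-m/2})$. Deleting it changes (12) by $O(\delta^{r+m}2^{-m/2})$, which is $o(\delta^r\kappa^m)$ as $m\to\infty$. Neither deletion increases the power.

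Fix a large $\Lambda\ge2^{r_0}$, and let $m$ be the largest integer with $\Lambda2^m\le N$. Then $r\ge r_0$, and $m$ is large if $N_1$ is. So (12) survives both deletions. After normalizing to $\ell(h^{(n)})=1$, the power is at most

$$C2^{-m}\delta^{-2r}\kappa^{-2m}=C\delta^{-2n}2^{-m\beta}\le C\delta^{-2n}N^{-\beta}. \qquad ∎$$

We can now prove (b). Let $j$ be large, and put $n'=n-j$ and $N'=\lfloor2^{-j}\min(N,T)\rfloor$. If $N\ge N_0=2^jN_1$ and $n$ is large, Lemma 4 supplies a signal $v$ for the pair $(n',N')$. It has the form (3), and $|v|_{n'}\le C$ by (8).

For $\tau$ in a bounded set, apply the control

$$u=\delta^{-j}(\tau-\tau_*)\,v. \tag{13}$$

This signal has period $2^{n'}$, so the map of level $n'$ does not depend on time. By Lemma 3 it equals $F_*+\delta^{-j}f$, where, as $n\to\infty$,

$$\|f\|\le C,\qquad \ell(f)=\tau+O(\delta^{-j})+o(1).$$

Here $C$ does not depend on $j$.

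The map of level $n-i$ is $\Psi_{j-i}(\delta^{-i}f)$. Choose first $i$, then $j$, then $n$ large. By (9), this map is as close as we wish to $G_{\tau\delta^{-i}}$, uniformly in $N$ and $\tau$.

By (F3), there is a $\tau$ for which $G_{\tau\delta^{-i}}$ has a superstable orbit of period $2^i$ for all large $i$. Nearby maps have a stable orbit of the same period. This orbit lifts to a stable orbit of period $T$ of the controlled system.

Since $j$ is fixed, the power of (13) is at most $C\delta^{-2n}N^{-\beta}$. This proves (b).

For $N=T$ we obtain $P_T\le C(2\kappa^2)^{-n}$. The power of a harmonic signal is half its squared amplitude, so the second statement of (c) follows. ∎

## 4 Examples

Consider the Hénon map with an additive force,

$$x_{t+1}=a-x_t^2+b\,x_{t-1}+u(t). \tag{14}$$

For $b=0$ this is the quadratic map. Take $2^{k_0}$ iterations as the unit of time, with $k_0$ large, and rescale the central interval. Then (H1) and (H2) follow from (F2) and (F3), because a constant force is a shift of $a$.

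For small $b$, use $y_t=|b|^{1/2}x_{t-1}$ as the second coordinate. The return map then tends in $\mathcal B$ to the one-dimensional map as $b\to0$.

Apart from $\delta$, the eigenvalues of $L$ of modulus at least $1$ are $\alpha$ and $1$. Their eigenvectors are generated by translating $x$, scaling $x$ and translating $y$. At $b=0$, these three coordinate changes and the parameter $a$ give a family transversal to the strong stable manifold of $F_*$.

The transversal intersection persists for small $b$, which gives (H1). The nonzero limits in (H2) depend continuously on $b$. So the theorem holds for (14) for all sufficiently small $|b|$. The same argument covers small analytic perturbations of the quadratic family in any dimension.

With $K=2^{k_0-1}$, the signals (3) include all zero-mean sequences of the given period. Recall that $\mu_n\asymp\delta^{-n}$ is the distance from the onset of chaos. The optimum over all these sequences is thus of exact order

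$$\mu_n^{\chi},\qquad \chi=\frac{\log 2\kappa^2}{\log\delta}\approx2.90.$$

A fixed number $N\ge N_0$ of modes gives only $\mu_n^2$. Between these extremes, doubling the number of modes divides the power by about four, on average.

The values published in Table I of [4] are suggestive in this light. Multiplied by $N^2$, they read:

| $N$ | 2 | 3 | 4 | 5 |
|---|---|---|---|---|
| Rössler system ($\times10^{-2}$) | 4.0 | 4.9 | 4.3 | 5.1 |
| Autocatalator ($\times10^{-7}$) | 4.4 | 5.7 | 6.1 | 6.2 |

The entries for $N=1$ do not fit this pattern. Both systems are autonomous and have short control periods, so the comparison is not a test of the theorem.

## 5 Switching of control

Different orbits can be selected by changing the amplitude of a single waveform.

**Proposition 1.** *Choose finitely many superstable orbits of the quadratic family, with periods $\nu_1,\dots,\nu_l$. For large $n$ and $N_0\le N\le KT$, with $N_0$ depending on this choice, there are a signal $v$ of the form (3) and numbers $s_1,\dots,s_l$ with the following properties.*

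*The signal $s_kv$ stabilizes an orbit of period $\nu_kT$ and has power at most $C\delta^{-2n}N^{-\beta}$.*

*For the quadratic map, all these orbits can be made superstable, and switching between them has no transient.*

*Proof.* By (F3), there are values $\tau_k$ such that $G_{\tau_k\delta^{-i}}$ has a superstable orbit of period $2^i\nu_k$ for large $i$. Use these values in (13), with a common choice of $i$, $j$ and $v$. This proves the first statement.

For the quadratic map, the maps of all levels are even, so their critical point is $0$. By (F3), the $2^i\nu_k$-th iterate of $0$ under $G_{\tau\delta^{-i}}$ changes sign at $\tau=\tau_k$. The convergence proved after (13) is uniform in $\tau$. By the intermediate value theorem, we can adjust $s_k$ so that the controlled orbit passes exactly through $x=0$ at the multiples of $\nu_kT$.

Change the amplitude at one of these times. The state is then $x=0$, and the signal is at the start of a period. So the system is already on the new orbit. ∎

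This is an exact counterpart of the switching at selected phases in [4]. The switching times are known in advance, so no measurement is needed.

## 6 Control of noisy systems

We replace $F_t$ by $F_t+\xi_t$, where $\xi_t\in\mathcal B$ is an arbitrary real sequence with $\|\xi_t\|\le\sigma$. This includes bounded additive noise.

**Proposition 2.** *For the signals constructed in (b), there are constants $c,C$, independent of $n$ and $N$, with the following property. If $\sigma\le c\lambda^{-n}$, then trajectories starting near the controlled orbit converge to one another. At multiples of $T$, their $x$-coordinate eventually stays within $C(\lambda/A)^n\sigma$ of that of the noise-free orbit.*

*Proof.* The linear response to $\xi$ at level $k$ is at most $C\lambda^k\sigma$. Lemma 3 therefore holds with $\eta$ increased by $C\lambda^n\sigma$. As in Sec. 3.4, the Schwarz lemma shows that the maps of level $n-i$ move by at most $C\lambda^n\sigma$.

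Without noise, these maps are close to one fixed map with a superstable orbit, whatever the value of $N$. Their $2^i$-fold compositions therefore map a fixed ball into itself and contract it by a factor of at most $1/2$. This remains true with noise if $c$ is small.

The trajectories thus converge to one another, and their eventual distance from the noise-free orbit is at most $C\lambda^n\sigma$ in rescaled coordinates. Undoing the scaling $\alpha^{n-i}$ of $x$ gives the claim. ∎

Adding modes thus lowers the power like $N^{-\beta}$ while the guaranteed tolerance stays the same. The loss of robustness suspected in [4] can occur when a signal is pushed to the edge of a periodic window. Our signals aim at the centre of the window, and by (a) this costs only a constant factor in power.

## 7 Summary and discussion

For maps in the Feigenbaum class, the least power of an $N$-mode periodic control is of exact order $\delta^{-2n}N^{-\beta}$ for $N_0\le N\le KT$. The advantage of optimized signals, found numerically in [4], is therefore unbounded and follows a universal law. Its exponent is fixed by the eigenvalue that also governs the amplification of noise. The proof gives the waveform as well: a low-pass filtered train of smooth bumps, weighted by the sensitivity of the unstable mode to a kick at each time.

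Several questions remain open. We have not computed the constants or $N_0$. The stabilized orbit is locally attracting, and trajectories that start in another phase of the band cycle need not approach it. For a particular driven flow, (H1) and (H2) have to be checked. For an autonomous flow one must also show that the signal locks the phase, which would extend the law to systems like those of [4].

## References

[1] E. Ott, C. Grebogi and J. A. Yorke, Phys. Rev. Lett. 64 (1990) 1196.

[2] R. Lima and M. Pettini, Phys. Rev. A 41 (1990) 726.

[3] Y. Braiman and I. Goldhirsch, Phys. Rev. Lett. 66 (1991) 2545.

[4] R. Mettin and T. Kurz, Optimized periodic control of chaotic systems, arXiv:chao-dyn/9505004.

[5] R. Mettin, Int. J. Bifurcation Chaos 8 (1998) 1707.

[6] Impulse-induced optimum control of chaos in dissipative driven systems, arXiv:1707.06947; P. J. Martínez et al., Sci. Rep. 7 (2017), doi:10.1038/s41598-017-17969-9.

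[7] A. Arneodo, Phys. Rev. Lett. 53 (1984) 1240.

[8] S. P. Kuznetsov and A. S. Pikovsky, Phys. Lett. A 140 (1989) 166.

[9] N. Yu. Ivank'ov and S. P. Kuznetsov, Discrete Dyn. Nat. Soc. 5 (2000) 223.

[10] J. Crutchfield, M. Nauenberg and J. Rudnick, Phys. Rev. Lett. 46 (1981) 933.

[11] B. Shraiman, C. E. Wayne and P. C. Martin, Phys. Rev. Lett. 46 (1981) 935.

[12] E. B. Vul, Ya. G. Sinai and K. M. Khanin, Russian Math. Surveys 39:3 (1984) 1.

[13] O. Díaz-Espinosa and R. de la Llave, arXiv:math/0611514.

[14] M. Campanino and H. Epstein, Commun. Math. Phys. 79 (1981) 261.

[15] O. E. Lanford III, Bull. Amer. Math. Soc. 6 (1982) 427.

[16] J.-P. Eckmann and P. Wittwer, J. Stat. Phys. 46 (1987) 455.

[17] M. Lyubich, Ann. of Math. 149 (1999) 319.

[18] A. de Carvalho, M. Lyubich and M. Martens, J. Stat. Phys. 121 (2005) 611.

[19] P. Collet, J.-P. Eckmann and H. Koch, J. Stat. Phys. 25 (1981) 1.

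[20] J. Graczyk and G. Świątek, Ann. of Math. 146 (1997) 1; M. Lyubich, Acta Math. 178 (1997) 185.

[21] I. Daubechies and J. C. Lagarias, SIAM J. Math. Anal. 23 (1992) 1031.
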